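\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newcommand{\gt}{\mathfrak}
\newcommand{\cp}{\mathbb C}
\newcommand{\Sy}{\operatorname{Sy}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\title[Semi-invariants of parabolic subalgebras]
{The polynomiality problem for semi-invariants of parabolic subalgebras}
\author{Claude}
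\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The semi-invariants of the coadjoint representation of a parabolic subalgebra of a simple complex Lie algebra were conjectured to generate a polynomial ring. This is true in types A and C, and there is a counterexample in type E$_8$.

We solve the problem for every parabolic subalgebra of $\gt{so}_n$. The answer is a parity condition on the corresponding flag, and it is negative for almost all flags as $n$ grows. When it is positive, we construct free generators. We also give counterexamples in types F$_4$, E$_6$ and E$_7$. It follows that the conjecture holds for all parabolic subalgebras of $\g$ if and only if $\g$ is of type A, C or G$_2$, or $\g=\gt{so}_n$ with $n\le 11$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $\q$ be a complex algebraic Lie algebra. The semi-invariant polynomial functions on $\q^*$ span a subalgebra $\Sy(\q)$ of the symmetric algebra $S(\q)$, called the {\it Poisson semi-centre}. It is isomorphic to the semi-centre of the enveloping algebra \cite{RV}. If $\p$ is a proper parabolic subalgebra of a simple Lie algebra $\g$, then $\p^*$ has no non-constant polynomial invariants, and $\Sy(\p)=S(\p)^{[\p,\p]}$ takes the place of the algebra of Casimir functions.

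The algebra $\Sy(\p)$ is polynomial for $\p=\g$ by Chevalley's theorem, and for a Borel subalgebra by results of Kostant and Joseph, see \cite{J1}. The {\it polynomiality conjecture} of Joseph, which grew out of his work with Fauquant-Millet, predicts the same for all parabolic, and even all seaweed, subalgebras.

Fauquant-Millet and Joseph \cite{FJ} found an upper and a lower bound for the character of $\Sy(\p)$. The conjecture holds when the bounds agree, and they always do in types A and C. This was extended to seaweeds in \cite{J2}. Panyushev, Premet and Yakimova \cite{PPY} settled the case of the normaliser of a highest root line outside type E$_8$. Yakimova \cite{Y} showed that in E$_8$ this normaliser is a counterexample. In types B and D, polynomiality was later proved for all maximal parabolics \cite{FL} and for several further series \cite{F}. To our knowledge, the general orthogonal case has remained open, and no counterexample outside E$_8$ has appeared.

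\subsection{}
Our first theorem lists the simple Lie algebras for which the conjecture is true.

\begin{thm}\label{t:types}
Let $\g$ be a simple complex Lie algebra. Then $\Sy(\p)$ is polynomial for every parabolic subalgebra $\p\subset\g$ if and only if $\g$ is isomorphic to $\gt{sl}_n$, to $\gt{sp}_{2n}$, to ${\rm G}_2$, or to $\gt{so}_n$ with $7\le n\le 11$.
\end{thm}

For the classical algebras we can decide the question for each parabolic separately. A proper parabolic subalgebra of $\gt{so}_n$, $n\ge 7$, is the stabiliser of a flag of isotropic subspaces
$$
0=V_0\varsubsetneq V_1\varsubsetneq\dots\varsubsetneq V_t\subset\cp^n,\qquad r_i=\dim V_i .
$$
We exclude the flags with $r_t=n/2=r_{t-1}+1$, because removing $V_t$ from such a flag does not change its stabiliser.

\begin{thm}\label{t:so}
Let $\p\subset\gt{so}_n$ be the stabiliser of this flag. Then $\Sy(\p)$ fails to be polynomial if and only if at least one of the following conditions holds:
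\begin{itemize}
\item[({\sf A})] for some $i$ with $2\le i\le t-1$, the numbers $r_{i-1},r_i,r_{i+1}$ are even and $r_i\ne n/2-2$;
\item[({\sf B})] $t\ge3$, $r_t=n/2$, the numbers $r_{t-1},r_t$ are even, and $r_t-r_{t-1}\ge4$.
\end{itemize}
\end{thm}

For instance, the dimensions $(1,2,6)$ give a counterexample in $\gt{so}_{12}$, and $(2,4,6)$ give one in $\gt{so}_n$ for each $n\ge13$. Condition ({\sf A}) holds once $2j,2j+2,2j+4<n/2$ occur as consecutive dimensions, with $j\ge1$. Hence the proportion of standard parabolics of $\gt{so}_n$ with a polynomial semi-centre tends to zero exponentially in $n$.

The proof describes $\Sy(\p)$ for every flag as an intersection of explicit rings (Proposition~\ref{p:div}), and it gives free generators whenever they exist. If $n-2r_t\ge3$, we also obtain a finite generating set and defining relations in the non-polynomial case (Theorem~\ref{t:gen}).

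\subsection{Maximal reductive stabilisers}
Our starting point is the computation of maximal reductive stabilisers by Moreau and Yakimova \cite{MY}. Suppose that all $r_i$ are even. By \cite[Section~5.2]{MY}, the Lie algebra of this stabiliser is
$$
\gt{sp}_{r_1}\oplus\gt{sp}_{r_2-r_1}\oplus\dots\oplus\gt{sp}_{r_t-r_{t-1}}\oplus\gt{so}_{n-2r_t}.
$$
Its basic invariants yield rational invariants on $\p^*$, with poles along certain Pfaffian divisors $\Delta_i=0$. To find $\Sy(\p)$ one has to understand these poles. It turns out that the quadratic invariants $z_i,z_{i+1}$ of two neighbouring summands have double poles along $\Delta_i=0$, whereas $z_i-z_{i+1}$ has a simple one. If $2\le i\le t-1$, each of the three functions has a smaller pole than the other two along some divisor. This is the source of condition ({\sf A}). The proof itself does not require $\p$ to be quasi-reductive.

\subsection{Description of the paper}
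In Section~\ref{S:con} we construct semi-invariants in the orthogonal case from pencils of bilinear forms. Section~\ref{S:red} shows that they generate $\Sy(\p)$ after the Pfaffians are inverted, and then examines each Pfaffian divisor. Theorem~\ref{t:so} is deduced in Section~\ref{S:cla}. Section~\ref{S:exc} deals with the exceptional algebras by means of the highest root reduction and completes the proof of Theorem~\ref{t:types}. The examples in F$_4$ and E$_6$ given there can be read independently. No computer calculations are used.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Pencils of forms and semi-invariants}\label{S:con}

Until Section~\ref{S:exc}, $\g=\gt{so}_n$ is the Lie algebra of a symmetric form $(\ ,\ )$, and $P\subset SO_n$ is the stabiliser of a flag as in Theorem~\ref{t:so}. Set
$$
V=V_t,\quad r=r_t,\quad m=n-2r,\quad a_i=r_i-r_{i-1},\quad
\cE=\{i\mid 1\le i\le t,\ r_i\text{ is even}\}.
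$$

\subsection{}
Choose a basis $e_1,\dots,e_r$ of $V$ adapted to the flag. Write $\cp^n=V\oplus M\oplus V^*$, where $V^*$ is isotropic and $M=(V\oplus V^*)^\perp$, and fix an orthonormal basis of $M$. The determinants $\det_i$ on the spaces $V_i$, together with a character of $SO(M)$ if $m=2$, form a basis of the character group of $P$. Let $T_0\subset P$ be a torus on which the $\det_i$ with $i\in\cE$ are coordinates.

We identify $\p^*$ with $\g/\n$, where $\n$ is the nilradical of $\p$. For $X\in\g$, put $\omega(u,v)=(Xu,v)$, and define a skew-symmetric and a symmetric form on $V$ by
$$
C(u,v)=(Xu,v),\qquad S(u,v)=(Xu,Xv).
$$
For $v\in V$, we have $Xv=Av+bv+C(v,\cdot\,)$, where $A\in{\rm End}(V)$ and $b\colon V\to M$. Thus
\begin{equation}\label{e:S}
S(u,v)=C(u,Av)+C(v,Au)+(bu,bv).
\end{equation}
Let $X_M\in\gt{so}(M)$ be the middle diagonal block of $X$. A point of $\p^*$ is a quadruple $(A,b,C,X_M)$ taken up to the translations
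\begin{equation}\label{e:N}
A\mapsto A+N,\qquad\text{where } NV_i\subset V_{i-1}\text{ for all } i .
\end{equation}
The restriction of $\omega$ to $V^\perp$ does not involve $A$. By \eqref{e:S}, when $A$ varies and the other data are fixed, $S$ runs through all symmetric forms that agree with $(b\,\cdot\,,b\,\cdot\,)$ on $\ker C$. The translations \eqref{e:N} do not change the restriction of $S$ to any of the spaces
$$
K_i=\{v\in V_i\mid C(v,V_{i-1})=0\}.
$$

\subsection{}
If $r_i$ is even, put $\Delta_i=\Pf(C|_{V_i})$. By convention, $\Delta_0=\Delta_{t+1}=1$. If $r_i$ is odd, let $k_i\in\ker(C|_{V_i})$ be the vector formed by the signed principal Pfaffians of order $r_i-1$. Then put
$$
\Delta_i=S(k_i,k_i),\qquad\text{and, if $r_{i-1}$ is also odd,}\qquad \Gamma_i=S(k_{i-1},k_i).
$$
Let $L_i$ be the matrix $(C(e_p,e_q))$ with $p\le r_{i-1}$ and $q\le r_i$. For $1\le i\le t$, set
$$
D_i(\lambda)=(-1)^{r_{i-1}}\det\begin{pmatrix}(S+\lambda C)|_{V_i}&L_i^{\sf T}\\ L_i&0\end{pmatrix}.
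$$
This is an even polynomial in $\lambda$. If $L_i$ has full rank, it is the determinant of $(S+\lambda C)|_{K_i}$ in a suitably normalised basis. Finally, set
$$
D_{t+1}(\lambda)=\det\bigl(\omega+\lambda(\ ,\ )\bigr)|_{V^\perp},
\qquad \pi=\Pf(\omega|_{V^\perp})\quad\text{if $n-r$ is even}.
$$
Whenever they are defined, $k_{i-1}$ and $k_i$ lie in $K_i$. Hence all the above functions are unchanged by \eqref{e:N}, and they are semi-invariants on $\p^*$.

Let $C^{\rm st}$ be the skew-symmetric form with $C^{\rm st}(e_{2j-1},e_{2j})=1$ and with no other non-zero entries above the diagonal. Consider the slice
$$
\Sigma=\{X\mid C=C^{\rm st}\}.
$$
On $\Sigma$ we have $\Delta_i=1$ for even $r_i$ and $k_i=e_{r_i}$ for odd $r_i$. Further, $K_i=R_i\oplus K_i'$. Here $R_i$ is the radical of $C|_{K_i}$, spanned by those of $k_{i-1},k_i$ that are defined. The space $K_i'$ is spanned by the pairs $e_{2j-1},e_{2j}$ with $r_{i-1}<2j-1$ and $2j\le r_i$. Let $q_i$ be the number of these pairs. In this basis of $K_i$, we have $D_i=\det(S+\lambda C)|_{K_i}$.

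Put $m'=m$ if $r$ is even and $m'=m-1$ if $r$ is odd. The set $P\Sigma$ is dense in $\g$ by the Gram--Schmidt process. We may therefore read off the degrees of our polynomials on $\Sigma$ and write
$$
D_i=\sum_{j=0}^{q_i}c_{i,j}\lambda^{2q_i-2j}\quad(i\le t),\qquad
D_{t+1}=\sum_{j\ge0}c_{t+1,j}\lambda^{m'-2j}.
$$
If $r$ is odd, set $y=bk_t\in M$. Then $\Delta_t=(y,y)=c_{t+1,0}$.

\begin{df}\label{d:F}
The family $\cF$ consists of the following semi-invariants:
\begin{itemize}
\item $\Delta_1,\dots,\Delta_t$ and all the $\Gamma_i$;
\item $c_{i,j}$ with $1\le i\le t$ and $1\le j\le q_i$;
\item $c_{t+1,j}$ with $1\le j<m'/2$, and also $\pi$ if $m'$ is even and positive.
\end{itemize}
There is one amendment. If $r$ is odd and $m\le2$, we replace $\Delta_t$ by the $m$ coordinates of $y$, taken in an isotropic basis when $m=2$.

The {\it central members} of $\cF$ are those of the third item together with, for odd $r$, the function $\Delta_t$ or its substitutes. They depend only on $\omega|_{V^\perp}$.
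\end{df}

\subsection{}
We will need pencils with prescribed determinants. Take a space with a basis $u_0,\dots,u_q$, $v_1,\dots,v_q$. Let $C(u_j,v_j)=1$, $S(u_{j-1},v_j)=1$ and $S(u_j,u_j)=s_j$, and let all entries not determined by these be zero. Expanding along the rows and columns of the $v_j$, we get
\begin{equation}\label{e:kron}
\det(S+\lambda C)=\sum_{j=0}^q(-1)^js_j\lambda^{2q-2j}.
\end{equation}

\begin{lm}\label{l:pencil}
Let $C$ be a skew-symmetric form of rank $2q$ with radical $R$, written in a standard basis. Let $S_0$ be a symmetric form of corank at most $1$ on $R$. As $S$ runs through the symmetric extensions of $S_0$, the determinant of $S+\lambda C$ runs through all even polynomials of the form $(\det S_0)\lambda^{2q}+\text{lower terms}$.
\end{lm}
\begin{proof}
Every such determinant has this form. For the converse, split off the non-degenerate part of $S_0$ as an orthogonal summand. If no radical remains, take an orthogonal sum of binary pencils with determinants $\lambda^2+s_j$. Otherwise use \eqref{e:kron} with $s_0=0$.
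\end{proof}

\begin{lm}\label{l:central}
On $\Sigma$, the central members of $\cF$ take arbitrary values simultaneously.
\end{lm}
\begin{proof}
If $r$ is even, take $b=0$. Then they are the basic invariants of $X_M$. If $r$ is odd and $m\le2$, the assertion is obvious. Let $r$ be odd and $m\ge3$. We take $b$ to vanish on $e_1,\dots,e_{r-1}$ and construct $\omega$ on $\cp e_r\oplus M$.

Put $u_0=e_r$ and $q=[m/2]$. Choose a basis of $M$ consisting of hyperbolic pairs $u_j,v_j$, $1\le j\le q$, and of a unit vector $w$ if $m$ is odd. Set $\omega(u_{j-1},v_j)=1$, $\omega(u_{j-1},u_j)=s_j$ and $\omega(u_q,w)=s$. The expansion used for \eqref{e:kron} gives $D_{t+1}=\sum_{j=1}^q\pm2s_j\lambda^{m+1-2j}$, with an additional term $\pm s^2$ if $m$ is odd. In that case $\pi$ is a non-zero constant times $s$.
\end{proof}

\section{Reductions along the Pfaffian divisors}\label{S:red}

\subsection{}
Put $\Delta=\prod_{i\in\cE}\Delta_i$.

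\begin{prop}\label{p:loc}
The family $\cF$ is algebraically independent, and $\Sy(\p)[\Delta^{-1}]=\cp[\cF][\Delta^{-1}]$.
\end{prop}
\begin{proof}
Let $f$ be a semi-invariant. It is invariant under $[P,P]$, and in particular under all unipotent elements of $P$. In Steps 1--3 we show that $f|_\Sigma$ is a rational function of $\cF|_\Sigma$. For this it suffices to see that $f$ is constant on the general fibres. If $r$ is odd, let $k=e_r$ and let $\tau$ be the coefficient of $k$ in $Ak$.

\smallskip\noindent
Step 1: We use the unipotent radical of the stabiliser of $V$, which preserves $C$ and $S$. Its part ${\rm Hom}(M,V)$ allows us to make $b$ vanish on $e_1,\dots,e_{2[r/2]}$. Its part $\Lambda^2V$ replaces $A$ by $A+ZC$ with $Z$ skew-symmetric and fixes $b$ and $X_M$. The class of $A$ modulo such changes is determined by $S$ and $b$, together with $\tau$ if $r$ is odd.

If $r$ is even, then $f$ is a function of $S$ and $X_M$, invariant under $SO(M)$. Let $r$ be odd and $m\ge1$. For $x\in M$, the element $\exp(k\wedge x)$ fixes $b$, adds $\pm(x,y)$ to $\tau$, and adds $\pm x\wedge y$ to $X_M$. If $(y,y)\ne0$, we can thus achieve $\tau=0$ and $X_M\in\gt{so}(y^\perp)$. For $m\le2$ this forces $X_M=0$. For $m\ge3$, the general $SO(M)$-orbits of such pairs $(y,X_M)$ are separated by $D_{t+1}=(y,y)\det(\lambda+X_M|_{y^\perp})$ and, when it is defined, by $\pi$.

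So $f|_\Sigma$ is a function of $S$ and of the central members of $\cF$, except that it may also depend on $\tau$ if $r$ is odd and $m=0$.

\smallskip\noindent
Step 2: Let $\beta(p)$ be the least $i$ with $e_p\in V_i$. Let $\bar p$ be the index paired with $p$ by $C^{\rm st}$, and put $\beta(\bar r)=t$ if $r$ is odd. Then $e_p\in K_i$ if and only if $\beta(p)\le i\le\beta(\bar p)$. By \eqref{e:S}, an elementary translation \eqref{e:N} alters the single entry $S(e_p,e_q)$, and there is such a translation whenever $\beta(\bar p)<\beta(q)$ or $\beta(\bar q)<\beta(p)$. The remaining entries are those of the forms $S|_{K_i}$ and the entries $S(e_{r_i},e_{r_i+1})$ with odd $r_i<r$.

The transvection $e_{r_i+1}\mapsto e_{r_i+1}+\sigma e_{r_i}$ preserves $C$ and fixes every $K_j$ pointwise. It adds $\sigma\Delta_i$ to $S(e_{r_i},e_{r_i+1})$. None of these operations changes $\tau$. Hence $f$ depends on $S$ only through the forms $S|_{K_i}$.

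\smallskip\noindent
Step 3: For $\kappa\in R_i$ and $x\in K_i$, the map
\begin{equation}\label{e:eich}
v\mapsto v+C(x,v)\kappa+C(\kappa,v)x
\end{equation}
is unipotent and preserves both $C$ and the flag. It is the identity on $K_j$ for $j\ne i$, and it acts on $K_i$ by $v\mapsto v+C(x,v)\kappa$. If $S|_{R_i}$ is non-degenerate, these maps allow us to make $K_i'$ orthogonal to $R_i$ with respect to $S$. The general $Sp(K_i')$-orbits of forms on $K_i'$ are separated by $\det(S+\lambda C)|_{K_i'}=D_i/\det(S|_{R_i})$. The entries of $S|_{R_i}$ are among $\Delta_{i-1},\Gamma_i,\Delta_i$. This proves our claim, except for the last space $K_t$ when $r$ is odd and $m=0$. In that case $S(k,k)=0$.

If $r_{t-1}$ is odd, then $S|_{R_t}$ is still generically non-degenerate. The map \eqref{e:eich} with $\kappa=k$ and $x=\sigma k_{t-1}$ fixes all the $K_j$ pointwise and adds $\pm\sigma\Gamma_t$ to $\tau$. So $f$ does not depend on $\tau$, and the above argument applies.

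If $r_{t-1}$ is even, then $V=V_{t-1}\oplus K_t$, and $\dim K_t\ge3$ is odd. By \eqref{e:kron}, for general $S$ the form $S|_{K_t}$ is non-degenerate and $D_t$ has simple roots. Define $Y\in\gt{so}(K_t,S)$ by $S(v,Yu)=C(v,u)$. Its kernel is $\cp k$ and its non-zero eigenvalues are simple, so $Y$ is regular. By \eqref{e:S}, it sends the $K_t$-component of $Ak$ to $k$. Hence $\exp(\sigma Y)$ preserves the pencil and adds $\sigma$ to $\tau$. Once more, $f$ does not depend on $\tau$.

Regular elements of an odd orthogonal algebra with the same characteristic polynomial are conjugate. Therefore two general pencils on $K_t$ with the same $D_t$ are congruent under a matrix of determinant $\pm1$. Changing its sign if necessary, we may take it in $SL(K_t)\subset[P,P]$. The claim is proved.

\smallskip\noindent
Step 4: The set $\{\Delta\ne0\}$ is the product of $T_0$ and $\Omega=\{\Delta_i=1\text{ for all }i\in\cE\}$. A general point of $\Omega$ lies in $g\Sigma$ for some $g\in P$ with $\det_i(g)=1$ for all $i\in\cE$. The other basic characters of $P$ take arbitrary values on the stabiliser of $\Sigma$, as one sees by rescaling $e_{r_i}$ and its partner inversely. Thus $[P,P]\Sigma$ is dense in $\Omega$, and $f|_\Omega$ is a rational function of $\cF|_\Omega$. Since $f$ and the members of $\cF$ are eigenvectors of $T_0$, we obtain $f\in\cp(\cF)$.

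\smallskip\noindent
Step 5: On $\Sigma$, distinct spaces $K_i$ meet only in their radicals. By Lemmas~\ref{l:pencil} and~\ref{l:central}, the members of $\cF$ other than the $\Delta_i$, $i\in\cE$, take on $\Sigma$ every system of values in which no pair $(\Delta_{i-1},\Gamma_i)$ vanishes. Using $T_0$, we see that the image of $\cF\colon\p^*\to\cp^{|\cF|}$ contains $\{\Delta\ne0\}$ up to a subset of codimension at least $2$. In particular, $\cF$ is algebraically independent.

Write $f=F(\cF)/G(\cF)$ with coprime polynomials $F,G$. Suppose that $G$ has an irreducible factor not dividing $\Delta$. Then $F$ vanishes on a dense subset of the zero set of this factor, which is absurd.
\end{proof}

\subsection{}
Abbreviate $c_i=c_{i,1}$. Note that $c_{t+1}=\pi^2$ if $r$ is even and $m=2$.

\begin{df}\label{d:link}
For $i\le t$, we say that {\it block $i$ is even} if $r_{i-1}$ and $r_i$ are even. Block $t+1$ is even if $r$ is even and $m\ge2$. An index $i\in\cE$ is {\it linked} if blocks $i$ and $i+1$ are both even.
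\end{df}

For $i\in\cE$, we modify $\cF$ to a family $\cF_i$ as follows.
\begin{itemize}
\item[{\sf (1)}] If $i$ is linked, replace $c_i$ by
$$
h_i=(\Delta_{i+1}^2c_i-\Delta_{i-1}^2c_{i+1})/\Delta_i .
$$
\item[{\sf (2)}] Let $i=t$. If $m=1$ and block $t$ is even, or if $m=0$ and block $t$ is not even, replace $c_t$ by $c_t/\Delta_t$.
\item[{\sf (3)}] If $i=t$, $m=0$ and $a_t=2$, replace $c_t$ by $c_t/\Delta_t^2$.
\item[{\sf (4)}] If $i=t$, $m=0$, block $t$ is even and $a_t\ge4$, replace $c_t$ by $c_t/\Delta_t$ and $c_{t,2}$ by
$$
\delta=\bigl(4\Delta_{t-1}^2c_{t,2}-(c_t/\Delta_t)^2\bigr)/\Delta_t .
$$
\end{itemize}
In all other cases $\cF_i=\cF$. Put $\Lambda_i=\cp[\cF_i][\Delta_j^{-1}\mid j\in\cE,\,j\ne i]$.

\begin{prop}\label{p:div}
For each $i\in\cE$, we have $\cF_i\subset\Sy(\p)\subset\Lambda_i$. Consequently, $\Sy(\p)=\bigcap_{i\in\cE}\Lambda_i$ if $\cE\ne\varnothing$.
\end{prop}
\begin{proof}
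We will check that the members of $\cF_i$ are polynomials and that those other than $\Delta_i$ are algebraically independent on the divisor $\Delta_i=0$. This suffices. Indeed, given $f\in\Sy(\p)$, Proposition~\ref{p:loc} provides a least $d\ge0$ with $\Delta_i^df\in\Lambda_i$. If $d>0$, this element vanishes on the divisor. By the independence it is divisible by $\Delta_i$ in $\Lambda_i$, a contradiction. The last assertion follows because an element of all the $\Lambda_i$ has no poles.

In proving independence we may, thanks to $T_0$, keep the functions $\Delta_j$ with $j\in\cE\setminus\{i\}$ equal to $\pm1$ and show that the others take a dense set of values. Put $\rho=r_i$, $\Pi=\langle e_{\rho-1},e_\rho\rangle$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

\smallskip\noindent
Case (a): $i<t$. Let $C$ be obtained from $C^{\rm st}$ by interchanging $e_\rho$ and $e_{\rho+1}$. Then $\Delta_i=0$. As $C$ is $GL(V)$-conjugate to $C^{\rm st}$, Lemma~\ref{l:central} still applies. The vectors $k_j$ are still distinct basis vectors up to sign. The pencils on the $K_j$ with $j\ne i,i+1$ have the same shape as on $\Sigma$.

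Let $j$ be $i$ or $i+1$. If $a_j=1$, then $D_j$ contributes nothing to $\cF$. If $a_j\ge2$, the radical of $C|_{K_j}$ becomes $R_j\oplus\Pi$, and
\begin{equation}\label{e:top}
c_{j,0}=0,\qquad c_j=\det(S|_{R_j\oplus\Pi}).
\end{equation}
The lower coefficients can be chosen freely by Lemma~\ref{l:pencil}. If block $j$ is not even, then $\dim R_j=1$. In this case $c_j$ depends on the entries $S(R_j,\Pi)$, which occur in no other radical. If block $j$ is even, then $c_j$ depends on $S(e_{\rho-1},e_\rho)$, which is not among the $\Delta_l$ and $\Gamma_l$. This settles the case where $i$ is not linked.

Let $i$ be linked. By \eqref{e:top}, the numerator of $h_i$ vanishes whenever $C$ is the chosen form. The Gram--Schmidt process shows that the orbit of this form under the triangular group is dense in $\{\Delta_i=0\}$. Since the numerator is a semi-invariant, $h_i$ is a polynomial.

Now put $\Pi'=\langle e_{\rho+1},e_{\rho+2}\rangle$. Take $\Pi\oplus\Pi'$ to be an orthogonal summand for both forms, on which
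$$
C=\begin{pmatrix}\ep J&J\\ J&0\end{pmatrix},\qquad S=\begin{pmatrix}S_0&S_1\\ S_1&0\end{pmatrix}
$$
with symmetric $S_0,S_1$. Keep $C^{\rm st}$ on the other basis vectors. The displayed matrix $C$ is invertible for all $\ep$, so this family of pairs comes from a polynomial family of elements $X$. We have $\Delta_i=\ep$, and $K_{i+1}$ contains the vectors $(x,-\ep x)\in\Pi\oplus\Pi'$. Therefore
$$
D_i=(\ep^2\lambda^2+\det S_0)\,\varphi,\qquad
D_{i+1}=\bigl(\ep^2\lambda^2+\det(S_0-2\ep S_1)\bigr)\,\psi,
$$
where $\varphi,\psi$ are arbitrary monic even polynomials of the appropriate degrees. At $\ep=0$, we get $c_{i+1}=\det S_0$ and $h_i=2\,{\rm tr}(\adj(S_0)S_1)$. Independence follows.

\smallskip
In the remaining cases $i=t$. Let $C^\ep$ be the form $C^{\rm st}$ with its block on $\Pi$ multiplied by $\ep$. The Gram--Schmidt process brings any $C$ near a general point of $\{\Delta_t=0\}$ to this form. Thus the absence of poles can be checked on the family $C=C^\ep$, where $\Delta_t=\ep$. By \eqref{e:S}, the only constraint on $S$ in a polynomial family is
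$$
S|_\Pi=(b\,\cdot\,,b\,\cdot\,)+\ep S_1 .
$$
At $\ep=0$, formula \eqref{e:top} holds for $j=t$ if $a_t\ge2$. The blocks $j<t$ are handled by Lemma~\ref{l:pencil}, so we discuss only blocks $t$ and $t+1$.

\smallskip\noindent
Case (b): $m\ge2$. At $\ep=0$, expansion of $D_{t+1}$ gives $c_{t+1}=\det(S|_\Pi)$. Hence $h_t$ is a polynomial if $t$ is linked.

Write $M=M_0\oplus M_1$ as an orthogonal sum with $\dim M_0=2$. Let $b$ map $\Pi$ to $M_0$ with determinant $d$ and kill the other basis vectors. Let $X_M=X_1\in\gt{so}(M_1)$. Then
$$
D_{t+1}=(\ep^2\lambda^2+d^2)\det(\lambda+X_1),\qquad \pi=\pm d\Pf X_1\quad\text{for even } m .
$$
So the central members are independent at $\ep=0$. If $a_t=1$, then $\Delta_{t-1}=(be_{r-1},be_{r-1})$ is independent of $d$. If $a_t\ge3$ is odd, then $c_t$ varies with $S(R_t,\Pi)$. If $a_t$ is even, take $\Pi$ to be an orthogonal summand. Then $D_t=(\ep^2\lambda^2+\det(S|_\Pi))\varphi$, and the value of $h_t$ at $\ep=0$ varies with $S_1$.

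\smallskip\noindent
Case (c): $m=1$. At $\ep=0$, the form $S|_\Pi$ is an arbitrary form of rank at most $1$. If $a_t$ is odd, we conclude as in case (b). If $a_t$ is even, then $c_t$ vanishes on the divisor, so $c_t/\Delta_t$ is a polynomial. Let $S(e_{r-1},e_{r-1})=1$, and let $e_{r-1}$ be $S$-orthogonal to the other basis vectors of $K_t$. On their span use the pencil \eqref{e:kron} with $u_0=e_r$ and $s_0=\ep s$. Then
\begin{equation}\label{e:kron2}
D_t\equiv\sum_{j}(-1)^js_j\lambda^{2q_t-2-2j}\pmod{\ep^2}.
\end{equation}
So $c_t/\Delta_t$ and the lower coefficients take arbitrary values at $\ep=0$.

\smallskip\noindent
Case (d): $m=0$. Now $S|_\Pi=\ep S_1$. If $a_t=2$, then $c_t/\Delta_t^2=\det S_1$, and we are done.

If $a_t$ is odd, then $a_t\ge3$, and $c_t$ vanishes on the divisor by \eqref{e:top}. Take $S(k_{t-1},e_{r-1})=1$ and $S(e_{r-1},e_{r-1})=0$, with an arbitrary value of $\Delta_{t-1}$. Let $k_{t-1}$ and $e_{r-1}$ be $S$-orthogonal to the other basis vectors of $K_t$, and proceed as in case (c). We obtain \eqref{e:kron2} with the opposite sign.

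Finally, let $a_t\ge4$ be even. Write $K_t=K''\oplus\Pi$, let $C'',S''$ be the forms on $K''$, and let $U$ be the off-diagonal block of $S$. Then
\begin{equation}\label{e:schur}
D_t=\det(S''+\lambda C'')\,\det\bigl(\ep S_1+\ep\lambda J-U^{\sf T}(S''+\lambda C'')^{-1}U\bigr).
\end{equation}
Define $\mu$ by $U^{\sf T}(C'')^{-1}U=\mu J$ at $\ep=0$. Substitute $\lambda^2=\nu/\ep$ with fixed $\nu\ne0$, and let $\ep\to0$. By \eqref{e:schur}, $\lambda^{4-a_t}D_t$ tends to $(\nu-\mu)^2$. On the other hand,
$$
\lambda^{4-a_t}D_t=\nu^2+(c_t/\ep)\nu+c_{t,2}+O(\ep).
$$
Hence $c_t/\ep\to-2\mu$ and $c_{t,2}\to\mu^2$. It follows that $c_t/\Delta_t$ and $\delta$ are polynomials.

For $a_t=4$ and $S''=0$, formula \eqref{e:schur} gives $(\ep\lambda^2-\mu)^2+\ep^2\lambda^2\det S_1$. For larger $a_t$, an orthogonal summand multiplies this by an arbitrary polynomial $\lambda^{a_t-4}+\psi_1\lambda^{a_t-6}+\cdots$. At $\ep=0$ we obtain
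$$
c_t/\Delta_t=-2\mu,\qquad \delta=4\mu(\det S_1-\psi_1),\qquad c_{t,j+2}=\mu^2\psi_j\quad(j\ge1),
$$
where $\psi_1=0$ if $a_t=4$. These functions are independent.
\end{proof}

\section{Classical Lie algebras}\label{S:cla}

If $\cE=\varnothing$, then $\Sy(\p)=\cp[\cF]$ by Proposition~\ref{p:loc}. From now on we assume that $\cE\ne\varnothing$. For an even block $j$, put $z_j=c_j/(\Delta_{j-1}\Delta_j)^2$. Then $h_i=\Delta_{i-1}^2\Delta_i\Delta_{i+1}^2(z_i-z_{i+1})$.

\subsection{The obstruction}
We first prove that $\Sy(\p)$ is not polynomial if ({\sf A}) or ({\sf B}) holds.

Let $I$ be the ideal of $\cp[\cF][\Delta^{-1}]$ generated by all members of $\cF$ except the $\Delta_i$ with $i\in\cE$. The quotient by $I$ is the Laurent polynomial ring in these $\Delta_i$. The elements introduced in {\sf (1)}--{\sf (4)} lie in $I$. So, by Proposition~\ref{p:div}, reduction modulo $I$ is a graded retraction of $\Sy(\p)$ onto $\cp[\Delta_i\mid i\in\cE]$.

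For an even block $j\le t$ and $f\in\Sy(\p)$, let $\partial_jf$ be the Laurent polynomial $\partial f/\partial c_j\bmod I$. Let ${\rm ord}_i$ denote the least exponent of $\Delta_i$ in a Laurent polynomial. Writing $f$ as an element of $\Lambda_i$ and applying the chain rule, we obtain:
\begin{itemize}
\item[({\sf i})] ${\rm ord}_i\,\partial_jf\ge0$ if $\cF_i=\cF$;
\item[({\sf ii})] ${\rm ord}_i\,\partial_jf\ge-1$ unless $\cF_i$ is given by rule {\sf (3)};
\item[({\sf iii})] ${\rm ord}_i(\Delta_{i-1}^2\partial_if+\Delta_{i+1}^2\partial_{i+1}f)\ge0$ if $i<t$ is linked.
\end{itemize}

Suppose that $\Sy(\p)$ is polynomial. Because of the retraction, the $\Delta_i$ with $i\in\cE$ are linearly independent modulo the square of the maximal graded ideal. Hence they are part of a free generating set.

Assume ({\sf A}). Then $i$ is linked, and neither $\cF_{i-1}$ nor $\cF_{i+1}$ is given by rule {\sf (3)}. The sequence $\Delta_i,\Delta_{i-1}^2,\Delta_{i+1}^2$ is regular, and
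$$
\Delta_{i+1}^2c_i=\Delta_ih_i+\Delta_{i-1}^2c_{i+1}.
$$
Hence $c_i=\Delta_if+\Delta_{i-1}^2g$ for some $f,g\in\Sy(\p)$. This gives $1=\Delta_i\partial_if+\Delta_{i-1}^2\partial_ig$. By ({\sf ii}), the second summand has no constant term. So the monomial $\Delta_i^{-1}$ occurs in $\partial_if$. By ({\sf iii}), the monomial $\Delta_{i-1}^2\Delta_i^{-1}\Delta_{i+1}^{-2}$ occurs in $\partial_{i+1}f$. This contradicts ({\sf ii}).

Assume ({\sf B}). If $r_{t-2}$ is even, then ({\sf A}) holds with $i=t-1$. Otherwise $\cF_{t-1}=\cF$. By the definition of $\delta$, the prime ideal $(\Delta_{t-1},\Delta_t)$ contains $(c_t/\Delta_t)^2$. Hence $c_t/\Delta_t=\Delta_{t-1}f+\Delta_tg$ for some $f,g\in\Sy(\p)$, and
$$
\Delta_t^{-1}=\Delta_{t-1}\partial_tf+\Delta_t\partial_tg .
$$
By ({\sf i}) and ({\sf ii}), neither summand contains the monomial $\Delta_t^{-1}$. This is again a contradiction.

\subsection{Free generators}
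Suppose now that neither ({\sf A}) nor ({\sf B}) holds. We will construct a family $\cG\subset\Sy(\p)$ of cardinality $|\cF|$ that contains the $\Delta_i$ with $i\in\cE$ and satisfies
\begin{equation}\label{e:G}
\cF_i\subset\cp[\cG][\Delta_j^{-1}\mid j\in\cE,\ j\ne i]\qquad\text{for all } i\in\cE .
\end{equation}
Such a family is algebraically independent, and Proposition~\ref{p:div} then gives $\Sy(\p)=\cp[\cG]$.

Since ({\sf A}) fails, a linked index is $1$, or $t$, or $t-1$. Apart from the case $t-1=1$, the last possibility requires $\cF_t$ to be given by rule {\sf (3)}. Since ({\sf B}) fails, rule {\sf (4)} can occur only for $t\le2$.

Start with $\cG=\cF_t$ if $r$ is even and with $\cG=\cF$ if $r$ is odd. If rule {\sf (3)} applies and $t-1$ is linked, replace $c_{t-1}$ by
$$
h_{t-1}/\Delta_t^2=\bigl(c_{t-1}-\Delta_{t-2}^2(c_t/\Delta_t^2)\bigr)/\Delta_{t-1}.
$$
The two expressions show that this function has no poles. Recall that $\Delta_0=\Delta_{t+1}=1$. It follows that $\cp[\cG]$ contains $\cF$, with the sole exception of $c_{2,2}$ when rule {\sf (4)} applies and $t=2$. So \eqref{e:G} holds, unless $1$ is a linked index that has not been treated yet.

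In the remaining case $t\ge2$, and the place of $c_2$ in $\cG$ is occupied by an element
$$
g=\Delta_1^2\Delta_2^d(z_2-z'),\qquad d\in\{1,2\}.
$$
Here $z'=z_3$ if $2$ is linked, and $z'=0$ otherwise. Replace $g$ by
$$
g'=(g-\Delta_2^dc_1)/\Delta_1=-\Delta_2^{d-2}h_1-\Delta_1\Delta_2^dz' .
$$
The two expressions show that $g'$ is a polynomial. They also show that, for the new family, $g\in\cp[\cG]$ and $h_1\in\cp[\cG][\Delta_2^{-1}]$. This yields \eqref{e:G}, unless rule {\sf (4)} applies and $t=2$. In that case $g=c_2/\Delta_2$, and we also replace $\delta$ by
$$
\delta'=\bigl(4c_{2,2}-(g')^2\bigr)/\Delta_2=(\delta+2gc_1-\Delta_2c_1^2)/\Delta_1^2 .
$$
Then $\delta'$ is a polynomial, and both $\delta$ and $c_{2,2}$ lie in $\cp[\cG]$. The proof of Theorem~\ref{t:so} is complete. \qed

\begin{ex}
In $\gt{so}_8$, the flags of dimensions $(1)$ and $(4)$ have stabilisers related by triality. For the first one, the generators are $\Delta_1,c_{2,1},c_{2,2}$. For the second one, they are $\Delta_1,c_1/\Delta_1,\delta$. In both cases the degrees are $2,4,6$.
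\end{ex}

\subsection{Generators and relations}
For an interval of indices, let $\Delta_{[i,j]}$, $\Delta_{(i,j]}$ and so on denote the corresponding product. If $0\le i<j\le t+1$ and the blocks $i+1,\dots,j$ are all even, put
$$
h_{ij}=\Delta_i\Delta_j\Delta_{[i,j]}\sum_{l=i+1}^j(-1)^lz_l .
$$
Thus $h_{i-1,i}=\pm c_i$ and $h_{i-1,i+1}=\pm h_i$. For $i<j<k$, and for $i<j<k<l$ respectively, we have
\begin{align}
\Delta_jh_{ik}&=\Delta_k\Delta_{(j,k]}h_{ij}+\Delta_i\Delta_{[i,j)}h_{jk},\label{e:3}\\
h_{ik}h_{jl}&=h_{il}h_{jk}+\Delta_{(j,k]}\Delta_{[j,k)}h_{ij}h_{kl}.\label{e:4}
\end{align}

\begin{thm}\label{t:gen}
Suppose that $m\ge3$. Then $\Sy(\p)$ is generated by $\cF$ and the $h_{ij}$. The defining relations are $h_{i-1,i}=(-1)^ic_i$, \eqref{e:3} and \eqref{e:4}. Moreover, $\Sy(\p)$ is Cohen--Macaulay.
\end{thm}
\begin{proof}
Only rule {\sf (1)} occurs. By Proposition~\ref{p:div}, $\Sy(\p)$ is the tensor product of a polynomial ring and of one factor for each maximal run of even blocks. Fix a run and renumber its blocks as $1,\dots,s$. We treat $\Delta_0,\dots,\Delta_s$ as variables. If an end variable actually equals $1$, it suffices to invert it and then set it equal to $1$.

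Let $B$ be the algebra with generators $\Delta_i,h_{ij}$ and relations \eqref{e:3}, \eqref{e:4}. Invert all the $\Delta_j$ with $j\ne i$. By \eqref{e:3}, $B$ is then generated by the $2s+1$ members of $\cF_i$ that belong to the run. So it becomes the corresponding factor of $\Lambda_i$. It therefore suffices to prove that $B$ is Cohen--Macaulay of dimension $2s+1$, and that the locus where two of the $\Delta_j$ vanish has dimension at most $2s-1$. Indeed, $B$ is then the ring of functions on the complement of this locus.

We use the circular straightening law for Pl\"ucker coordinates \cite[Section~3.7]{St}. View these coordinates as chords of a polygon. For a suitable term order, the leading terms of the Pl\"ucker relations are the products of two crossing chords, and the monomials without crossings form a basis.

Fix the values of the $\Delta_j$, and let $Z=\{j\mid\Delta_j=0\}$. Cut $[0,s]$ into segments at the points outside $Z$. By \eqref{e:3}, all the $h_{ij}$ are determined by those lying within a single segment. Consider a segment $[i,k]$ with $u$ interior points. At most $2u+1$ chords on it are pairwise non-crossing. So, by \eqref{e:4}, it contributes at most $2u+1=(k-i)+u$ to the dimension of the fibre.

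If $u\ge1$ and $i\notin Z$, then \eqref{e:3} expresses each $h_{i+1,j}$ through $h_{i,i+1}$. Removing the point $i+1$ lowers the bound by $1$. The same applies at the other end, and both savings can be made if $u\ge2$. Consequently, a maximal interval of $Z$ with $\nu$ points contributes an excess over $k-i$ of at most $\nu-1$, and of at most $\nu-2$ if $\nu\ge2$. This includes the intervals containing $0$ or $s$, since these two points are not interior. For $|Z|\ge2$, the fibre thus has dimension at most $s+|Z|-2$. The base has dimension $s+1-|Z|$, and we get the required bound $2s-1$.

Finally, take independent variables $\sigma_i,\tau_i,w_i$ with $0\le i\le s$. Let $\widetilde B$ be generated by the $\sigma_i$, the $\tau_i$ and the elements $\sigma_i\sigma_j\tau_{[i,j]}(w_j-w_i)$. Regard $\sigma_i$ as a chord joining $i$ to an extra vertex. Up to monomials in $\tau$, the chords are the Pl\"ucker coordinates of ${\rm Gr}(2,s+2)$. They satisfy straightening relations over $\cp[\tau]$, which turn into \eqref{e:3} and \eqref{e:4} for $\sigma_i=\tau_i=\Delta_i$.

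So $\widetilde B$ has a Gr\"obner degeneration to the Stanley--Reisner ring over $\cp[\tau]$ of the complex of non-crossing chords. This complex is the join of a simplex and the boundary of the dual associahedron. Hence $\widetilde B$ is Cohen--Macaulay of dimension $3s+2$, see \cite[Chapter~5]{BH}. Its quotient $B$ by the $s+1$ homogeneous elements $\sigma_i-\tau_i$ has dimension $2s+1$. Therefore $B$ is Cohen--Macaulay as well.
\end{proof}

\begin{ex}
Take the dimensions $(2,4,6)$ and $n\ge15$. Since $\Delta_0=\Delta_4=1$, relations \eqref{e:3} eliminate all the $h_{1j}$ and $h_{j3}$. What remains is a polynomial ring over the quadric cone
$$
\Delta_2h_{04}=\Delta_3h_{02}+\Delta_1h_{24}.
$$
\end{ex}

\section{Exceptional Lie algebras}\label{S:exc}

\subsection{The highest root reduction}
Let $\g$ be exceptional. Let $e$ be a highest root vector and $h$ the corresponding coroot. In the grading defined by $h$, we have $\g(0)=\cp h\oplus\g'$ with simple $\g'$, and $W=\g(1)$ is a symplectic $\g'$-module. Each parabolic subalgebra $\p'\subset\g'$ gives a parabolic subalgebra
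$$
\p=\cp h\oplus\p'\oplus W\oplus\cp e\subset\g .
$$
The next lemma is the version for semi-invariants of the highest root reduction in \cite[Section~4.1]{MY}. For $\p'=\g'$, the same localisation is used in \cite{PPY} and \cite{Y}.

\begin{lm}\label{l:heis}
Let $\mu\colon W^*\to(\g')^*$ be the suitably normalised moment map. For $f\in S(\p')$, define a rational function on $\p^*$ by $\hat f=f(\xi+\mu(w)|_{\p'}/e)$, where $\xi\in(\p')^*$ and $w\in W^*$. Then $f\mapsto\hat f$ gives an isomorphism $\Sy(\p')[e^{\pm1}]\cong\Sy(\p)[e^{-1}]$.

If $f$ is homogeneous of degree $d\ge1$, then $e^d\hat f$ is a polynomial. The function $e^{d-1}\hat f$ is a polynomial if and only if $f$ vanishes on the image of $\mu$.
\end{lm}
\begin{proof}
We have $[\p,\p]=[\p',\p']\oplus W\oplus\cp e$. Each orbit of $\exp(W\oplus\cp e)$ in $\{e\ne0\}$ contains a unique point that vanishes on $W\oplus\cp h$. The restriction of this point to $\p'$ is $\xi+\mu(w)|_{\p'}/e$. The construction is $\p'$-equivariant, which gives the isomorphism. The coefficient of $e^{-d}$ in $\hat f$ is $f(\mu(w)|_{\p'})$, which gives the rest.
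\end{proof}

\subsection{F$_4$ and E$_6$}
Here $\g'=\gt{sp}_6$ and $W=\Lambda^3_0\cp^6$, or $\g'=\gt{sl}_6$ and $W=\Lambda^3\cp^6$. Fix non-zero $v\in\cp^6$ and $\ell\in(\cp^6)^*$ with $\ell(v)=0$. In the symplectic case we take $\ell=\langle v,\cdot\,\rangle$. Let $\p'$ be the stabiliser of the flag $\cp v\subset\ker\ell$, and let $\n'$ be its nilradical. The semisimple part of $\p$ is then of type B$_2$ or A$_3$.

\begin{prop}\label{p:FE}
For these two parabolic subalgebras, $\Sy(\p)$ is not polynomial.
\end{prop}
\begin{proof}
Identify $(\p')^*$ with $\g'/\n'$. For $X\in\g'$, write
$$
\ell\bigl(\adj(\lambda-X)v\bigr)=\varphi_0\lambda^4+\varphi_1\lambda^3+\dots+\varphi_4 .
$$
Up to sign, this is the determinant of $\lambda-X$ bordered by $v$ and $\ell$. So it is unchanged by translations from $\n'$. The $\varphi_j$ are semi-invariants of $\p'$, all of the same weight, and $\deg\varphi_j=j+1$.

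In the symplectic case, let $e_1,e_2,e_3$ and $e_4,e_5,e_6$ span Lagrangian subspaces. In both cases, a general element of $W\cong W^*$ is conjugate to a multiple of $w=e_1\wedge e_2\wedge e_3+e_4\wedge e_5\wedge e_6$. The stabiliser of $w$ contains $SL_3$, respectively $SL_3\times SL_3$. Hence $\mu(w)$ is a multiple of $H={\rm diag}(1,1,1,-1,-1,-1)$. It is non-zero, because $Hw$ pairs non-trivially with $w$.

If $X$ is conjugate to $\sigma H$, then $\adj(\lambda-X)=(\lambda^2-\sigma^2)^2(\lambda+X)$. Therefore
$$
\varphi_0=\ell(Xv),\qquad\varphi_2=-2\sigma^2\varphi_0,\qquad\varphi_4=\sigma^4\varphi_0 .
$$
Thus $\varphi_2^2-4\varphi_0\varphi_4$ vanishes on the image of $\mu$. The function $\varphi_2$ does not, since the conjugates of $H$ span $\g'$. Put $f_j=e^{j+1}\hat\varphi_j\in\Sy(\p)$. By Lemma~\ref{l:heis},
\begin{equation}\label{e:FE}
f_2^2-4f_0f_4\in e\Sy(\p),\qquad f_2\notin e\Sy(\p).
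\end{equation}

Suppose that $\Sy(\p)$ is polynomial. Its component of degree $1$ is $\cp e$, while $f_0$ has degree $2$ and is not proportional to $e^2$. Hence $e,f_0$ are part of a free generating set, and they generate a prime ideal. By \eqref{e:FE}, $f_2=e\alpha+f_0\beta$ for some $\alpha,\beta\in\Sy(\p)$.

Comparing degrees and weights, we may assume that $\beta=e^2\hat g$, where $g$ is a quadratic $\p'$-{\it invariant} on $\g'/\n'$. A function on $\g'$ that is invariant under a parabolic subgroup is invariant under the whole group. So $g$ is a multiple of the Killing form. As $g$ is constant along $\n'$, it is zero. Then $f_2=e\alpha$, contrary to \eqref{e:FE}.
\end{proof}

\subsection{E$_7$ and E$_8$}\label{ss:E}
If $\Sy(\p)$ is polynomial, then Lemma~\ref{l:heis} shows that $\Sy(\p')$ is finitely generated and regular. Being positively graded, it is polynomial too. In type E$_7$ we have $\g'=\gt{so}_{12}$. Thus the flag of dimensions $(1,2,6)$ gives a counterexample in E$_7$. In type E$_8$ the algebra $\g'$ is of type E$_7$, and we obtain a counterexample different from that of \cite{Y}.

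\subsection{G$_2$}\label{ss:G}
The Borel subalgebra is covered by \cite{J1}. For a maximal parabolic $\p$, the algebra $\Sy(\p)$ is the Poisson centre of $S([\p,\p])$, see \cite[Theorem~4]{O}. The Lie algebra $[\p,\p]$ is non-solvable, indecomposable and of dimension $8$. Every such Lie algebra has a polynomial Poisson centre by \cite[Theorem~53]{O}.

\begin{proof}[Proof of Theorem~\ref{t:types}]
Types A and C are treated in \cite{FJ}, and G$_2$ in Section~\ref{ss:G}. Each of the conditions ({\sf A}) and ({\sf B}) implies $r_t\ge6$. So Theorem~\ref{t:so} gives polynomiality in $\gt{so}_n$ for $7\le n\le11$. The counterexamples for $n\ge12$ are listed after that theorem. The remaining types are covered by Proposition~\ref{p:FE} and Section~\ref{ss:E}.
\end{proof}

\section{Conclusion}

Together with \cite{FJ}, Theorem~\ref{t:so} decides polynomiality for every parabolic subalgebra of a classical simple Lie algebra. By \cite{RV}, the same criterion applies to the semi-centre of $U(\p)$.

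Three problems are not solved here. First, in types F$_4$ and E we have shown that counterexamples exist, but we have not listed all of them. Secondly, we have not treated the seaweed subalgebras of $\gt{so}_n$. One would like to read an analogue of Theorem~\ref{t:so} from their meander graphs. Thirdly, we do not know whether $\Sy(\p)$ is finitely generated for every parabolic subalgebra. In the classical case, Theorems~\ref{t:so} and~\ref{t:gen} leave only the non-polynomial cases with $n-2r_t\le2$, and Proposition~\ref{p:div} reduces these to a question about explicit rings.

\end{document}
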